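\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
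\newcommand{\be}{\mathbf{e}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\trdeg}{trdeg}
\renewcommand{\phi}{\varphi}
\let\ol\overline
\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{{\tiny\tt arXiv:#1}}}

\title{Strong unirationality for $\GL$-varieties in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of characteristic~0, Bik, Draisma, Eggermont and Snowden showed that every irreducible $\GL$-variety is the image of the product of an irreducible variety $B$ and a linear representation. We prove such a theorem over every noetherian ring, with the representation replaced by an explicit affine space built from quasisymmetric functions. For $\GL$-varieties generated in degrees $\le d$, a linear representation always suffices if and only if all primes $p \le d/2$ are invertible. Over a perfect field we also determine when $B$ can be an affine space. In particular, in any characteristic, each component of a border strength locus is the image of a polynomial map whose degree depends neither on the field nor on the number of variables.
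\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{s:intro}

\subsection{Overview}

A \defn{$\GL$-variety} packages a family of varieties of tensors, one for each dimension, into a single affine scheme with an action of the infinite general linear group. Let $X$ be an irreducible $\GL$-variety over an algebraically closed field of characteristic~0. Bik, Draisma, Eggermont and Snowden proved that $X$ receives a dominant map from $B \times \bA(P)$, where $B$ is an irreducible finite dimensional variety and $\bA(P)$ is a linear representation \cite{polygeom}. Their recent \emph{strong unirationality theorem} \cite[Theorem~7.1]{unirat} says that there is a surjective map of this form.

They ask for an analog in positive characteristic \cite[Remark~1.3]{unirat}. The best result we know of there is due to Bik, Draisma and Snowden \cite[Theorem~6.7]{poschar}: some Frobenius twist of $X$ receives a dominant map from an ``elementary'' $\GL$-variety, in which twisted affine spaces take the place of $\bA(P)$.

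In this paper we prove strong unirationality over an arbitrary noetherian ring, with no Frobenius twist, and with surjectivity on points over all perfect fields. We find the exact range of characteristics in which the source can be taken linear. We also show when the factor $B$ can be removed, which strengthens the theorem in characteristic~0 as well. We begin with a concrete case.

\subsection{Application to border strength}

Fix $d \ge 2$ and $\be=(e_1,\ldots,e_r)$ with $0<e_i<d$. For an algebraically closed field $K$, let $\ol{X}_{d,r,\be}(K^n)$ be the Zariski closure of the set of forms $\sum_{i=1}^r g_ih_i$ in $n$ variables, where $g_i$ and $h_i$ are forms of degrees $e_i$ and $d-e_i$. The union of these varieties over all $\be$ is the locus of \defn{border strength} $\le r$.

\begin{theorem} \label{thm:strength}
There is an integer $D=D(d,r,\be)$ such that, for every algebraically closed field $K$ and every $n$, the variety $\ol{X}_{d,r,\be}(K^n)$ is the image of an affine space under a polynomial map of degree $\le D$.
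\end{theorem}

The map is equivariant for an action of $\GL_n$ on the affine space, and this action is linear in suitable coordinates if the characteristic is~0 or at least $d/2$. Interpolating in the source gives:

\begin{corollary}
Any $s \ge 2$ points of $\ol{X}_{d,r,\be}(K^n)$ lie in the image of a polynomial map $\bA^1 \to \ol{X}_{d,r,\be}(K^n)$ of degree $\le (s-1)D$.
\end{corollary}

For comparison, \cite[Theorem~1.1, Corollary~1.2]{unirat} give, in characteristic~0, a surjection from $B \times \bA^m$ for an unspecified irreducible $B$, and a curve of bounded degree, not known to be rational, through two points.

\subsection{$\GL$-varieties and quasisymmetric functions} \label{ss:T}

Fix a noetherian ring $k$. A \defn{lattice} is a free abelian group of finite rank. A $\GL$-variety $X$ over $k$ assigns to each lattice $V$ a reduced affine $k$-scheme $X\{V\}$ of finite type, contravariantly and polynomially in $V$, and its coordinate ring is generated in bounded degree; see \S\ref{s:bg}. The simplest examples are the \defn{linear spaces} $\bA(P)=\Spec \Sym_k(P)$, where $P$ is a polynomial functor of bounded degree whose values are finite projective $k$-modules.

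We need a second family of examples. Let $\xi_1,\xi_2,\ldots$ be independent variable points of $V^*$. For $f_1,\ldots,f_r \in \Sym(V)$ without constant term, consider the formal series
\begin{displaymath}
[f_1|\cdots|f_r]=\sum_{i_1<\cdots<i_r} f_1(\xi_{i_1}) \cdots f_r(\xi_{i_r}).
\end{displaymath}
These series, for all $r \ge 0$, span a ring $\cQ\{V\}$. When $V=\bZ$ it is the ring of quasisymmetric functions. Put $\cQ_m\{V\}=\cQ\{V^{\oplus m}\}$, let $\cQ_{m,d} \subset \cQ_m$ be the subring generated in degrees $\le d$, and set
\begin{displaymath}
\bT_m=\Spec \cQ_m, \qquad \bT_{m,d}=\Spec \cQ_{m,d}.
\end{displaymath}
Each $\bT_{m,d}\{V\}$ is an affine space over $\bZ$ (Proposition~\ref{prop:poly}), although $\GL(V)$ need not act linearly on it. Products with these schemes are taken over $\bZ$.

\subsection{Main results} \label{ss:main}

Our first theorem has no hypothesis on the noetherian ring $k$.

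\begin{thma}[Strong unirationality] \label{thm:A}
Let $X$ be an irreducible $\GL$-variety over $k$. Suppose that $X$, or just some irreducible $\GL$-variety dominating $X$, is generated in degrees $\le d$. Then for all $m \gg 0$ there are an irreducible variety $B$ over $k$ and a surjective map of $\GL$-varieties
\begin{displaymath}
B \times \bT_{m,d} \to X.
\end{displaymath}
This map is surjective on $\Omega$-points for every perfect field $\Omega$ over $k$.
\end{thma}

The word ``perfect'' cannot be dropped (Remark~\ref{rmk:perfect}). The next theorem says exactly when the statement of \cite{unirat} remains true word for word.

\begin{thma}[The linear range] \label{thm:B}
Given $k$ and $d$, the following are equivalent:
\begin{enumerate}
\item Every prime $p \le d/2$ is invertible in $k$.
\item For all $m$, the base change of $\bT_{m,d}$ to $k$ is a linear space.
\item Every irreducible $\GL$-variety over $k$ generated in degrees $\le d$ is the image of some $B \times_k \bA(P)$, with $B$ an irreducible variety.
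\end{enumerate}
Moreover, over any field of characteristic $p>0$ there is an irreducible $\GL$-variety generated in degrees $\le 2p$ that is dominated by a linear space, but is not the image of any $B \times \bA(P)$, even with $B$ reducible.
\end{thma}

We turn to the finite dimensional factor.

\begin{thma}[Removing the base] \label{thm:C}
Let $X$ and $d$ be as in Theorem~\ref{thm:A}, with $k$ a perfect field. There is a surjective map of $\GL$-varieties $\bA^n_k \times \bT_{m,d} \to X$ for some $n$ and $m$ if and only if each $X\{V\}$ receives a dominant morphism from an affine space.
\end{thma}

Here surjectivity is meant in the sense of schemes. The condition holds for the image closure of any map of linear spaces. Thus, in characteristic~0, \emph{the closure of the image of a map of linear spaces is itself the image of a linear space}.

Theorems~\ref{thm:A} and~\ref{thm:C} rest on a result about the scheme $\cM_m(X)$ of equivariant maps $\bT_m \to X$. It is the counterpart of the theorem on mapping spaces in \cite[\S 1.4]{unirat}. There that theorem is a consequence of strong unirationality; here it comes first, and it needs no finiteness assumption.

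\begin{thma}[Irreducibility of mapping spaces] \label{thm:D}
If $X$ is an irreducible affine $\GL$-scheme, then $\cM_m(X)$ is irreducible. A dominant map $Y \to X$ of irreducible affine $\GL$-schemes induces a dominant map $\cM_m(Y) \to \cM_m(X)$.
\end{thma}

The existence of curves from \cite{imgclosure,unirat} also extends to all characteristics (Corollary~\ref{cor:curves}). As in those papers, noetherian induction is used, and we obtain no explicit bounds on $m$ or $D$.

\subsection{Sketch of proof} \label{ss:sketch}

The proof in \cite{unirat} uses semisimplicity, resolution of singularities, and the characteristic~0 results on limits in \cite{imgclosure}. We take a different route.

\textit{(a) Fixed points.} A map $\bT_1 \to X$ is the same as a point of $X$ fixed by all increasing maps of the index set $\bN$. The case of $\bT_m$ reduces to this one.

\textit{(b) The generic picture.} After shifting and localizing, $X$ becomes an affine space over a variety $X_0$, with coordinates that are permuted by the increasing maps (\S\ref{s:shift}). If there are $c_r$ coordinates for each $r$-element subset of $\bN$, then
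\begin{displaymath}
\dim X\{\bZ^n\}=\dim X_0+\sum_{r \ge 1} c_r \binom{n}{r}, \qquad \dim \cM_1(X)=\dim X_0+\sum_{r \ge 1} c_r.
\end{displaymath}
So the dimension of the mapping space depends only on the dimensions of the $X\{\bZ^n\}$. In particular, it is unaffected by inseparability. This is the reason for using $\bT_1$.

\textit{(c) A dimension count.} We must show that the fixed points of a subvariety $Z \subset X$ are limits of generic fixed points of $X$. Following \cite{imgclosure}, we first reduce to the case where $Z$ is a hypersurface. By~(b), $\cM_1(Z)$ then has dimension one less than the main component of $\cM_1(X)$, and Krull's principal ideal theorem forces it to lie in that component (\S\ref{s:irred}).

\textit{(d) Covering.} The affine spaces in~(b) are images of $\bT_m$ (\S\ref{ss:cover}). By noetherian induction, the evaluation map $\cM_m(X) \times \bT_m \to X$ is surjective for large $m$.

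\subsection{Notation}

\begin{description}[align=right,labelwidth=2cm,leftmargin=!]
\item[$k$] the base ring (noetherian)
\item[$U$, $V$, $W$] lattices
\item[$\bV$] the union of the $\bZ^n$, with basis $v_1,v_2,\ldots$ indexed by $\bN=\{1,2,\ldots\}$
\item[{$[n]$}] the set $\{1,\ldots,n\}$
\item[$S^{\alpha}$] the functor $\Sym^{\alpha_1} \otimes \cdots \otimes \Sym^{\alpha_r}$
\end{description}
A \defn{variety} over $k$ is a reduced affine $k$-scheme of finite type, with trivial $\GL$-action.

\section{Background on \texorpdfstring{$\GL$}{GL}-varieties} \label{s:bg}

We set up the language over a general base; see \cite{bdd,poschar} for more detail.

\subsection{Polynomial functors}

A \defn{polynomial functor} $M$ assigns an abelian group $M\{V\}$ to each lattice $V$, and an $R$-linear map $g_* \colon R \otimes M\{U\} \to R \otimes M\{V\}$ to each commutative ring $R$ and $R$-linear map $g \colon R \otimes U \to R \otimes V$, compatibly with identities, composition and change of rings. It is \defn{over $k$} if the $M\{V\}$ are $k$-modules and the $g_*$ are $k$-linear. We identify $M$ with the $\GL$-representation $M\{\bV\}=\bigcup_n M\{\bZ^n\}$. The subfunctor generated by $a \in M\{U\}$ is spanned by the coefficients of the $g_*a$, where $g$ is a matrix of indeterminates.

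Diagonal matrices decompose $M$ into weight spaces $M_{\alpha}$, where $\alpha$ is a finitely supported sequence of non-negative integers. The \defn{degree} of $\alpha$ is $\sum \alpha_i$, and $M_e$ is the subfunctor spanned by the weight spaces of degree $e$. The group $M\{\bZ^n\}$ is the sum of the $M_{\alpha}$ with support in $[n]$; in particular, $M_0=M\{0\}$. A weight of degree $e$ has support of size $\le e$, so up to permutation there are finitely many weights of each degree. If $y$ is a weight vector with support $[r]$ and $S \subset \bN$ has size $r$, the \defn{translate} $y_S$ is the image of $y$ under the increasing bijection $[r] \to S$.

Regard $\Sym(V \otimes W^*)$ as the ring of functions on $\Hom(V,W)$. For $M$ over a ring $R$, Yoneda's lemma gives
\begin{equation} \label{eq:yoneda}
\Hom(M, R \otimes \Sym(- \otimes W^*))=\Hom_R(M\{W\},R).
\end{equation}
Here a functional $x$ corresponds to the map sending $a$ to the function $g \mapsto x(g_*a)$, and the inverse is evaluation at $\id_W$. Taking weight components, we get
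\begin{equation} \label{eq:inj}
\Hom(M,R \otimes S^{\alpha})=\Hom_R(M_{\alpha},R).
\end{equation}
In particular, $S^{\alpha}$ is injective over a field; compare \cite[\S 2]{fs}.

\subsection{$\GL$-varieties}

A \defn{$\GL$-algebra} $A$ is a commutative ring in the category of polynomial functors, and $X=\Spec(A)$ is an \defn{affine $\GL$-scheme}. We put $X\{V\}=\Spec(A\{V\})$ and $X_0=\Spec(A_0)$. Each $X\{V\}$ is a retract of $X$, naturally in $X$, so a surjective map of affine $\GL$-schemes is surjective for each $V$.

A $\GL$-algebra over $k$ is \defn{finitely generated} if it is generated as a $k$-algebra by a finitely generated subfunctor. Equivalently, it is generated in bounded degree and each $A\{V\}$ is a finitely generated $k$-algebra. It is then a quotient of $k \otimes \Sym(P)$, where $P$ is a finite sum of divided power functors $\Gamma^e \Hom(U,-)$. A \defn{$\GL$-variety} is the spectrum of a reduced finitely generated $\GL$-algebra.

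\begin{theorem}[{\cite{draisma}, \cite[Theorem~2]{bdd}}] \label{thm:noeth}
The radical $\GL$-ideals of a finitely generated $\GL$-algebra over a noetherian ring satisfy the ascending chain condition.
\end{theorem}

Radicals of $\GL$-ideals are $\GL$-ideals, since a nilpotent polynomial has nilpotent coefficients. Let $x \colon A \to \Omega$ be a point with values in a field. For an $\Omega$-linear map $g$ into $\Omega \otimes \bV$, we write $g^*x$ for the point $a \mapsto x(g_*a)$. Let $\fp_x$ be the largest $\GL$-ideal contained in $\ker(x)$. An element $h \in A\{U\}$ lies in $\fp_x$ if and only if, for all $n$, the polynomial $x(g_*h)$ in $g \in \Hom(U,\Omega^n)$ is zero. Thus $\fp_x\{U\}$ is a decreasing intersection of primes, and $\fp_x$ is prime.

\begin{lemma} \label{lem:primes}
In a finitely generated $\GL$-algebra over $k$, a radical $\GL$-ideal $I$ is the radical of a finitely generated $\GL$-ideal, and is a finite intersection of prime $\GL$-ideals.
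\end{lemma}

\begin{proof}
The ideal $I$ is an intersection of primes $\fp_x$. So if $ab \in I$, then the $\GL$-ideals generated by $a$ and $b$ satisfy $\langle a \rangle \langle b \rangle \subset I$, and $I=\sqrt{I+\langle a \rangle} \cap \sqrt{I+\langle b \rangle}$. Both claims now follow from Theorem~\ref{thm:noeth}.
\end{proof}

\subsection{Shifts and charts} \label{ss:charts}

The \defn{shift} $\Sh_U(M)$ is the functor $V \mapsto M\{U \oplus V\}$. Let $\Delta \colon U \to U \oplus U$ be the diagonal. For $a \in M\{U\}$, write $a'$ and $a''$ for the images of $a$ in $\Sh_U(M)\{U\}=M\{U \oplus U\}$ under the first and second inclusions. In the grading of $\Sh_U(M)$, the degree~0 component of $\Delta_*a$ is $a'$. If $a$ has degree $e$, then $\Delta_*a$ equals $a''$ plus terms of degree $<e$.

The natural map $\Sh_U(X) \to X$ has an equivariant section. If $X=\Spec(A)$ is integral, a \defn{chart} of $X$ is a $\GL$-scheme $\Sh_U(X)[1/h]$ with $0 \ne h \in A\{U\}$, together with its dominant map to $X$. A chart of a chart is a chart. Two charts, given by $(U_1,h_1)$ and $(U_2,h_2)$, have the common chart given by $(U_1 \oplus U_2,h_1h_2)$.

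\subsection{Twisted free algebras}

An extension $A \subset A'$ of $\GL$-algebras is \defn{twisted free} if there are weight vectors $y_1,\ldots,y_N \in A'$, with supports $[r_1],\ldots,[r_N]$, such that $A'$ is the polynomial ring over $A$ in the translates $y_{j,S}$. We call the $y_j$ the \defn{variables}, and allow $r_j=0$. The span of the translates is not required to be $\GL$-stable. This property is preserved by shifting: for $U=\bZ^u$, take as variables the $y_{j,S}$ for which $S \setminus [u]$ is an initial segment of $\bN \setminus [u]$.

We say that $A$, or $X=\Spec(A)$, is \defn{twisted free} if $A_0 \subset A$ is. In this case all $r_j$ are positive, and
\begin{equation} \label{eq:level}
X\{\bZ^n\} \cong X_0 \times \bA^{\binom{n}{r_1}+\cdots+\binom{n}{r_N}}.
\end{equation}
Every chart of an integral twisted free $\GL$-scheme is twisted free.

\section{A shift theorem without Frobenius} \label{s:shift}

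\subsection{Statement of results}

The goal of \S\ref{s:shift} is the following theorem. In characteristic~0 it is a form of the shift theorem of \cite{polygeom}. Over fields of positive characteristic, \cite{poschar} has a version that holds up to Frobenius.

\begin{theorem} \label{thm:shift}
Let $k$ be $\bZ$ or a perfect field. Every irreducible $\GL$-variety over $k$ has a twisted free chart.
\end{theorem}

\subsection{Generic freeness}

Frobenius enters in \cite{poschar} through non-linear relations. We avoid it by working with modules. The next result is known in characteristic~0; see \cite[\S 2]{cds}, where it is likewise applied to differentials.

\begin{proposition} \label{prop:genfree}
Let $A$ be a finitely generated $\GL$-domain over $k$. Let $M$ be an equivariant $A$-module, generated in degrees $\le d$, with each $M\{V\}$ finite over $A\{V\}$. After passing to a chart, $M\{V\}$ is free over $A\{V\}$ for all $V$.
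\end{proposition}

\begin{proof}
The hypotheses pass to charts. We induct on $d$, starting with $d=-1$ and $M=0$. Let $M^- \subset M$ be the submodule generated in degrees $<d$, and put $E(M)=(M/M^-)_d$. Pass to a chart on which the rank of $E(M)\{\bZ^d\}$ over $A_0$ is as small as possible. After inverting an element of $A_0$, all weight spaces of $E=E(M)$ are free. We claim that the surjection $A \otimes_{A_0} E \to M/M^-$ is injective.

Suppose $\eta=\sum a_i \otimes \ol{y}_i \in A\{U\} \otimes_{A_0} E\{U\}$ is a non-zero element of the kernel, where $y_i \in M_d\{U\}$. The module $\Sh_U(M)\{V\}$ is generated by $M_d\{V\}$ and elements of degree $<d$, and $\Sh_U(M^-) \subset \Sh_U(M)^-$. We therefore have a surjection
\begin{displaymath}
\nu \colon A\{U\} \otimes_{A_0} E \to E(\Sh_U(M))
\end{displaymath}
of polynomial functors over $A\{U\}$. Apply $\Delta_*$ to $\sum a_iy_i \in M^-\{U\}$ and take the degree $d$ component. This gives $\sum a_i'y_i'' \in \Sh_U(M)^-$, that is, $\nu(\eta)=0$. Hence $\ker(\nu)$ is non-zero. It is torsion-free and homogeneous of degree $d$, so it has positive rank on $\bZ^d$. This contradicts the choice of chart, and proves the claim.

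Thus the values of $M/M^-$ are free, and remain so on all further charts. By induction, the values of $M^-$ are free on some chart. The same then holds for $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shift}}

Let $A$ be the coordinate ring, and let $F$ be the fraction field of the image of $k$ in $A$. Apply Proposition~\ref{prop:genfree} to the module $V \mapsto \Omega^1_{A\{V\}/k}$, whose formation commutes with passing to charts. We may then assume that each $\Omega^1_{A\{V\}/k}$ is free. Since $F$ is perfect, its rank is $\trdeg(A\{V\}/F)$. Let $A_+$ be the ideal of elements of positive degree, and put $E=A_+/A_+^2$. As $A_0$ is a retract of $A\{V\}$, we have
\begin{displaymath}
A_0 \otimes_{A\{V\}} \Omega^1_{A\{V\}/k} \cong \Omega^1_{A_0/k} \oplus E\{V\}.
\end{displaymath}
So $E\{V\}$ has rank $\trdeg(A\{V\}/A_0)$. The functor $E$ has bounded degree, so after inverting an element of $A_0$ its weight spaces are free. Choose a basis of each weight space whose support is an initial segment, and lift these to weight vectors $y_1,\ldots,y_N \in A$. The translates $y_{j,S}$ with $S \subset [n]$ generate $A\{\bZ^n\}$ over $A_0$, and their number is the transcendence degree. They are therefore algebraically independent. \qed

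\section{The spaces \texorpdfstring{$\bT_m$}{Tm}} \label{s:T}

\subsection{Structure}

The series $[u_1|\cdots|u_r]$, with the $u_i$ non-constant monomials, form a basis of $\cQ\{V\}$. In particular, each graded piece of $\cQ_m$ is a finite sum of functors $S^{\alpha}$. The coproduct
\begin{displaymath}
[u_1|\cdots|u_r] \mapsto \sum_{i=0}^r [u_1|\cdots|u_i] \otimes [u_{i+1}|\cdots|u_r]
\end{displaymath}
makes $\cQ\{V\}$ a connected graded Hopf algebra, functorially in $V$ \cite{hoffman}. Thus $\bT_m$ is a group scheme.

For $V=\bZ$, the next result is the Ditters conjecture, proved by Hazewinkel \cite{haz}. We recall the argument of Baker and Richter \cite{br}, which works for any $V$; see also \cite{kuhn}.

\begin{proposition} \label{prop:poly}
The group of indecomposables $\cQ\{V\}_+/\cQ\{V\}_+^2$ is free, and homogeneous lifts of a homogeneous basis freely generate the ring $\cQ\{V\}$. The same holds after base change to a perfect field.
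\end{proposition}

\begin{proof}
Let $F$ be a perfect field. By Borel's theorem \cite[Theorem~7.11]{mm}, applied with degrees doubled, the connected graded commutative Hopf algebra $F \otimes \cQ\{V\}$ is a tensor product of algebras with one generator. It is a domain, being a ring of power series, and so it is a polynomial ring. The number of generators in each degree is determined by the Hilbert series, and hence does not depend on $F$. It follows that the group of indecomposables is free in each degree. Lifts of a basis generate, and comparing Hilbert series shows that they satisfy no relations.
\end{proof}

It follows that $\cQ_{m,d}$ is twisted free, and that $\cQ_m$ is a polynomial ring over $\cQ_{m,d}$.

\begin{proposition} \label{prop:linear}
Over $\Lambda=\bZ[1/\lfloor d/2 \rfloor!]$, the $\GL$-variety $\bT_{m,d}$ is a linear space.
\end{proposition}

\begin{proof}
We work over $\Lambda$. Let $\mathcal{I}$ be the class of summands of finite sums of functors $S^{\alpha}$. It is closed under tensor products. We show, by induction on $e \le d$, that $\cQ_{m,e} \cong \Sym(P_1 \oplus \cdots \oplus P_e)$ with $P_i \in \mathcal{I}$ of degree $i$. We start with $P_1\{V\}=V^{\oplus m}$.

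The degree $e$ part $D$ of $\cQ_{m,e-1}$ is the sum of the functors $\bigotimes_{i<e} \Sym^{a_i}(P_i)$ with $\sum ia_i=e$. We have $\Sym^{a_1}(P_1) \in \mathcal{I}$. For $i \ge 2$ we have $a_i \le d/2$, so $\Sym^{a_i}(P_i)$ is a summand of $P_i^{\otimes a_i}$. Thus $D \in \mathcal{I}$. The inclusion $D \subset (\cQ_m)_e$ splits on each weight space by Proposition~\ref{prop:poly}. By \eqref{eq:inj}, the identity of $D$ therefore extends to $(\cQ_m)_e$. Take $P_e$ to be the kernel of this extension, and apply Proposition~\ref{prop:poly} again.
\end{proof}

\subsection{Mapping spaces}

A strictly increasing map $\sigma \colon \bN \to \bN$ acts on $\bV$ by $v_i \mapsto v_{\sigma(i)}$, and so acts on any affine $\GL$-scheme $X=\Spec(A)$. Let $\cM(X) \subset X$ be the closed subscheme fixed by all such $\sigma$. It is obtained by setting each weight vector equal to all of its translates. If $A$ is finitely generated over $k$, then $\cM(X)$ is of finite type over $k$. If $X$ is twisted free with $N$ variables, then
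\begin{equation} \label{eq:fixed}
\cM(X) \cong X_0 \times \bA^N.
\end{equation}
Define $X^{\langle m \rangle}$ by $X^{\langle m \rangle}\{V\}=X\{V^{\oplus m}\}$, and put $\cM_m(X)=\cM(X^{\langle m \rangle})$.

\begin{proposition} \label{prop:map}
For a $k$-algebra $R$, the $R$-points of $\cM_m(X)$ correspond naturally to equivariant $k$-morphisms $\Spec(R) \times \bT_m \to X$.
\end{proposition}

\begin{proof}
The bijection \eqref{eq:yoneda} matches ring homomorphisms with ring homomorphisms. Apply it to $R \otimes_k A$ and $W=(\bZ^n)^{\oplus m}$, and let $n \to \infty$. We find that $R$-points $x$ of $X^{\langle m \rangle}$ correspond to equivariant homomorphisms from $A\{V\}$ to the ring of series over $R$, of bounded degree, in points $\xi_1,\xi_2,\ldots$ of $(V^{\oplus m})^*$. The point $x$ is fixed by $\sigma$ if and only if all series in the image are unchanged when we put $\xi_i$ in position $\sigma(i)$ and zero in the other positions. The series with this property for every $\sigma$ are exactly the elements of $R \otimes \cQ_m\{V\}$.
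\end{proof}

\subsection{Covering twisted affine spaces} \label{ss:cover}

\begin{proposition} \label{prop:cover}
Let $\Omega$ be a perfect field, and let $Y$ be twisted free with $Y_0=\Spec(\Omega)$ and with variables of supports $[r_1],\ldots,[r_N]$. For $m \ge \sum r_j$ there is an equivariant map $(\bT_m)_{\Omega} \to Y$ that is surjective on $\Omega$-points.
\end{proposition}

For $\alpha \in \bZ_{>0}^r$, we embed $S^{\alpha}$ in $\cQ_r$ by $f_1 \otimes \cdots \otimes f_r \mapsto [f_1|\cdots|f_r]$, where $f_i$ is placed on the $i$th summand of $V^{\oplus r}$.

\begin{lemma} \label{lem:words}
Every additive map $S^{\alpha}\{\bV\} \to \Omega$ extends to an $\Omega$-point of $\bT_r$.
\end{lemma}

\begin{proof}
We work over $\Omega$. A \defn{word} is an element $w=[u_1|\cdots|u_r]$ in which $u_i$ is a non-constant monomial on the $i$th summand. Call $w$ \defn{reduced} if some exponent $c$ in some $u_j$ is non-zero in $\Omega$. We claim that a reduced word is non-zero in the space of indecomposables.

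The entries $[u_{a+1}|\cdots|u_b]$, for $0 \le a \le b \le r$, define a homomorphism $\rho$ from $\bT_r$ to the group of upper unitriangular matrices. Let $E_{a,b}$ denote the matrix units. Let $\xi^{(i)}$ be the functional that is~1 on the basis of the $i$th summand and~0 on the other summands. Evaluating series at $(\xi^{(i)},0,0,\ldots)$ gives a point of $\bT_r$ with image $1+E_{i-1,i}$. Change the value of $\xi^{(j)}$ on the basis vector with exponent $c$ to $1+\epsilon$, where $\epsilon^2=0$. The image becomes $1+(1+c\epsilon)E_{j-1,j}$. So the image of the Lie algebra of $\bT_r$ contains $E_{j-1,j}$. This image is stable under conjugation by all $1+E_{i-1,i}$. Hence, with $E_{a,b}$, it contains $E_{a-1,b}$ (if $a>0$) and $E_{a,b+1}$ (if $b<r$). It therefore contains $E_{0,r}$. This says that $w$ has non-zero differential at the identity, which is the claim.

Distinct words have distinct weights for the diagonal torus of $\bV^{\oplus r}$. So the reduced words are linearly independent modulo decomposables. By Proposition~\ref{prop:poly} they belong to a set of free generators, and can be given arbitrary values. This finishes the proof in characteristic~0. In characteristic $p$ we have $w^p=[u_1^p|\cdots|u_r^p]$. Each word in the basis of $S^{\alpha}$ is thus a $p^s$th power of a reduced word, for some $s \ge 0$. These reduced words are distinct, because the basis words all have the same degree. Since $\Omega$ is perfect, the lemma follows.
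\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We work over $\Omega$. Disjoint summands $V^{\oplus r_j}$ of $V^{\oplus m}$ give group homomorphisms $\bT_{r_i} \to \bT_m \to \bT_{r_j}$, whose composite is the identity for $i=j$ and trivial otherwise. Thus $\bT_m \to \prod_j \bT_{r_j}$ is surjective on points. It suffices to find a map $\prod_j \bT_{r_j} \to Y$ that is surjective on $\Omega$-points.

We induct on $N$, the case $N=0$ being trivial. Write $Y=\Spec(A)$, let $e$ be the largest degree of a variable, and let $J$ index the variables of degree $e$. Let $A^- \subset A$ be the subalgebra generated in degrees $<e$; it is twisted free on the other variables. Put $C^-=\bigotimes_{j \notin J} \cQ_{r_j}$ and $C^+=\bigotimes_{j \in J} \cQ_{r_j}$. By induction there is a map $\lambda \colon A^- \to C^-$ that is surjective on $\Omega$-points. As $C^-_e$ is injective, the restriction of $\lambda$ to $A^-_e$ extends to a map of functors $\tilde{\lambda} \colon A_e \to C^-_e$.

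Put $E=A_e/A^-_e$, and let $\alpha(j)$ be the weight of $y_j$. By \eqref{eq:inj}, the coordinate functionals of the $y_j$ define a map $E \to \bigoplus_{j \in J} S^{\alpha(j)}$. It is injective on the weight spaces whose support is an initial segment, and so is injective. Let $\mu \colon A_e \to E \to C^+$ be the resulting map. Since $A$ is a polynomial ring over $A^-$ on a basis of a complement to $A^-_e$ in $A_e$, there is a unique algebra map $A \to C^- \otimes C^+$ equal to $\lambda$ on $A^-$ and to $\tilde{\lambda}+\mu$ on $A_e$. It is equivariant, as it is so on generators.

Let $x \in Y(\Omega)$. Choose a point $z^-$ of $\Spec(C^-)$ over $x \vert_{A^-}$. The functional $x-z^- \circ \tilde{\lambda}$ on $A_e$ factors through $E$. By Lemma~\ref{lem:words}, it equals $z^+ \circ \mu$ for a point $z^+$ of $\Spec(C^+)$. Then $(z^-,z^+)$ maps to $x$.
\end{proof}

\section{Irreducibility of mapping spaces} \label{s:irred}

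\subsection{The main component} \label{ss:maincomp}

In \S\ref{ss:maincomp}--\S\ref{ss:special}, all $\GL$-varieties are irreducible and finitely generated over $\bZ$. They may have any characteristic.

Let $X'$ be a twisted free chart of $X$. Then $\cM(X')$ is integral by \eqref{eq:fixed}. Let $\cM^{\circ}(X)$ be the closure of its image in $\cM(X)$. This does not depend on $X'$. Indeed, suppose $X''=\Sh_U(X')[1/h]$. Then $\cM(X'')$ is a non-empty open subset of the integral scheme $\cM(\Sh_U(X'))$, and $\Sh_U(X') \to X'$ has a section. So $\cM(X'') \to \cM(X')$ is dominant, and we conclude because any two charts have a common chart.

A dominant map $Y \to X$ sends $\cM^{\circ}(Y)$ into $\cM^{\circ}(X)$, since the pull-back of $X'$ is a chart of $Y$, which in turn has a twisted free chart. We prove the following two statements, and then deduce that $\cM^{\circ}(X)$ is all of $\cM(X)$.

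\begin{proposition} \label{prop:dom}
If $Y \to X$ is dominant, then so is $\cM^{\circ}(Y) \to \cM^{\circ}(X)$.
\end{proposition}

\begin{proposition} \label{prop:special}
If $Z \subset X$ is an irreducible closed $\GL$-subvariety, then $\cM^{\circ}(Z) \subset \cM^{\circ}(X)$.
\end{proposition}

\subsection{Dominant maps}

Let $A \subset A'$ be the coordinate rings of $X$ and $Y$. Call this extension \defn{good} if Proposition~\ref{prop:dom} holds for it. Charts are good, and so are composites of good extensions. If $A \subset A' \subset A''$ and $A \subset A''$ is good, then $A \subset A'$ is good. We may therefore check goodness after replacing $X$ and $Y$ by compatible charts. Below, $q$ denotes~1 in characteristic~0 and a power of $p$ in characteristic $p$.

\begin{lemma} \label{lem:good}
The extension $A \subset A'$ is good in each of the following cases:
\begin{enumerate}
\item it is twisted free;
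\item there is a $q$ such that $a^q \in A$ for all $a \in A'$;
\item $A'$ is generated over $A$ by $A'_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pass to a twisted free chart of $X$ and its pull-back to $Y$. Then $Y$ is twisted free as well, and $\cM(Y)$ is the product of $\cM(X)$ with an affine space.

(b) Suppose $(U_1,h_1)$ and $(U_2,h_2)$ give twisted free charts of $X$ and $Y$. Using $(U_1 \oplus U_2,h_1h_2^q)$ for both, we may assume that $X$ and $Y$ are twisted free. A point of $X$ over an algebraically closed field lifts uniquely to $Y$. By uniqueness, the lift of a fixed point is fixed.

(c) The function $\tau(n)=\trdeg(A'\{\bZ^n\}/A\{\bZ^n\})$ is non-increasing, so after shifting it is constant. We may also assume that $A$ is twisted free. The translates of its variables that lie in $A\{\bZ^n\}$ generate $A'\{\bZ^n\}$ over $A'_0$. Since $\tau(n)=\tau(0)$, their number is $\trdeg(A'\{\bZ^n\}/A'_0)$. So $A'$ is twisted free with the same variables, and $\cM(Y) \to \cM(X)$ is the dominant map $Y_0 \times \bA^N \to X_0 \times \bA^N$.
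\end{proof}

The reduction to these cases uses Draisma's method of differentiating a relation of least degree \cite{draisma}, as in the embedding theorem of \cite{poschar}.

\begin{proof}[Proof of Proposition~\ref{prop:dom}]
Suppose $A'$ is generated over $A$ in degrees $\le e$. We induct on $e$; the case $e=0$ is Lemma~\ref{lem:good}(c). Let $e>0$. After adjoining the generators of lower degree, we have $A'=A[P]$ for a finitely generated subfunctor $P \subset A'_e$ over $\bZ$. Let $F$ be the prime field of the same characteristic as $A$. Intersect a composition series of $F \otimes P$ with $P$, and adjoin its terms one at a time. We may then assume that $P$ has a subfunctor $P^- \subset A$ such that $L=P/P^-$ embeds in $F \otimes L$, and $F \otimes L$ is simple.

Choose bases of the weight spaces of $L$ whose support is an initial segment, and lift them to weight vectors in $P$. Their translates generate $A'$ over $A$. If the translates are algebraically independent over $A$, then Lemma~\ref{lem:good}(a) applies.

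Otherwise, for some $U=\bZ^n$, the translates $z_1,\ldots,z_s$ lying in $P\{U\}$ satisfy a non-trivial polynomial relation over $A\{U\}$. Take one of least total degree, and write it as $f(z_1^q,\ldots,z_s^q)=0$ with $q$ maximal. Some partial derivative of $f$ is a non-zero polynomial. By minimality, the elements $h_i=(\partial_if)(z_1^q,\ldots,z_s^q)$ of $A'\{U\}$ are not all zero.

Let $C \subset \Sh_U(A')$ be generated over $\Sh_U(A)$ by the part of $\Sh_U(P)$ of degree $<e$. Then $C_0=A'\{U\}$, and $\Sh_U(A')$ is generated over $C$ by $\Sh_U(P)_e=P$. The extension $\Sh_U(A) \subset C$ is good by induction. We have $\Delta_*z_i^q \in (z_i'')^q+C\{U\}$. Apply $\Delta_*$ to the relation, expand in the $(z_i'')^q$, and take the component of degree $qe$. By \S\ref{ss:charts}, the result is
\begin{equation} \label{eq:rel}
\sum_{i=1}^s h_i' \cdot (z_i'')^q \in C\{U\}.
\end{equation}
Let $L^{(q)}$ be the Frobenius twist of $L$, and consider the map of polynomial functors over $C_0$
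\begin{displaymath}
C_0 \otimes L^{(q)} \to \Sh_U(A')/C, \qquad a \otimes \ol{z} \mapsto az^q \quad (z \in P).
\end{displaymath}
By \eqref{eq:rel} it has non-zero kernel. Simple polynomial functors over $F$, and their Frobenius twists, stay simple over every extension field \cite[\S 3.5]{green}. So the map vanishes over the fraction field of $C_0$. As $L$ has finitely many weights up to permutation, it vanishes after inverting a single non-zero $h \in C_0$. Now $C[1/h] \subset \Sh_U(A')[1/h]$ is good by Lemma~\ref{lem:good}(b). Hence $A \subset A'$ is good.
\end{proof}

\subsection{Closed subvarieties} \label{ss:special}

We use two standard facts about an integral scheme of finite type over $\bZ$ \cite[\S 10.6]{ega}: a non-empty open subset has the same dimension, and each component of the zero locus of a non-zero function has dimension one less.

\begin{proof}[Proof of Proposition~\ref{prop:special}]
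\textit{\textbf{Step 1:} reduction to a hypersurface.} Let $X=\Spec(A)$, let $\fp$ be the ideal of $Z$, and let $J$ be a finitely generated $\GL$-ideal with radical $\fp$. Form the deformation to the normal cone,
\begin{displaymath}
A'=A[t,t^{-1}J] \subset A[t,t^{-1}],
\end{displaymath}
where $t$ has degree~0. This is a finitely generated $\GL$-domain, and $A'/tA'=\bigoplus_{n \ge 0} J^n/J^{n+1}$. Let $\fq$ be the kernel of $A' \to A/J \to A/\fp$. By Lemma~\ref{lem:primes}, there are finitely many minimal primes over $tA'$, and they are $\GL$-ideals. One of them, say $\fp'$, lies in $\fq$. Since $J \subset tA'$, we have $\fp' \cap A=\fp$.

Thus $\Spec(A') \to X$ and $\Spec(A'/\fp') \to Z$ are dominant. By Proposition~\ref{prop:dom}, we may replace $(A,\fp)$ with $(A',\fp')$. We may also pass to any chart given by $(U,h)$ with $h \notin \fp$. First take $h$ in all other minimal primes over $t$, and then apply Theorem~\ref{thm:shift} to $Z$. We arrive at the situation where $\fp=\sqrt{tA}$ and $Z$ is twisted free. These conditions survive shifting. So, by Theorem~\ref{thm:shift} for $X$, we may also assume that $X[1/f]$ is twisted free for some non-zero $f \in A_0$. Note that $f$ may vanish on $Z$.

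\textit{\textbf{Step 2:} the dimension count.} For every $n \ge 0$, the variety $Z\{\bZ^n\}$ is the zero locus of $t$ in $X\{\bZ^n\}$. Hence
\begin{displaymath}
\dim Z\{\bZ^n\}=\dim X[1/f]\{\bZ^n\}-1.
\end{displaymath}
The functions $n \mapsto \binom{n}{r}$ are linearly independent. So \eqref{eq:level} shows that $\dim Z_0=\dim X_0-1$, and that $Z$ and $X[1/f]$ have the same number $N$ of variables. Now $\cM^{\circ}(X)$ is the closure of the open subset $\cM(X[1/f])$ of $\cM(X)$. By \eqref{eq:fixed},
\begin{displaymath}
\dim \cM^{\circ}(X)=\dim X_0+N, \qquad \dim \cM(Z)=\dim X_0+N-1.
\end{displaymath}
The projection $A \to A_0$ embeds $X_0$ in $\cM(X)$. Its image lies in $\cM^{\circ}(X)$, because $X_0[1/f]$ is dense in $X_0$. So $t$ has a zero on $\cM^{\circ}(X)$, but does not vanish identically there. Its zero locus on $\cM^{\circ}(X)$ thus has dimension $\dim X_0+N-1$. This locus is a closed subset of $\cM(Z)$, which is irreducible of the same dimension. The two are therefore equal, and $\cM(Z) \subset \cM^{\circ}(X)$.
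\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}

Replacing $X$ and $Y$ by the reductions of $X^{\langle m \rangle}$ and $Y^{\langle m \rangle}$, we may assume that $m=1$ and that both schemes are integral.

First let $X$ be finitely generated over $\bZ$. Let $x \in \cM(X)(\Omega)$, with $\Omega$ algebraically closed, and let $Z \subset X$ be defined by $\fp_x$. Choose a twisted free chart $Z'=\Sh_U(Z)[1/h]$. Since $h \notin \fp_x$, there is a linear map $g \colon \Omega \otimes U \to \Omega^n$ with $x(g_*h) \ne 0$. Extend $g$ to $\Omega \otimes (U \oplus \bV)$ by $v_i \mapsto v_{n+i}$. Then $g^*x$ is a point of $Z'$. It lies in $\cM(Z')$, because $x$ is fixed by the increasing maps that fix $[n]$. It maps to $x$, because $x$ is fixed by $i \mapsto n+i$. So $x \in \cM^{\circ}(Z)$, and $x \in \cM^{\circ}(X)$ by Proposition~\ref{prop:special}. Hence $\cM(X)_{\red}=\cM^{\circ}(X)$. Together with Proposition~\ref{prop:dom}, this proves the theorem in the finitely generated case.

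An inclusion of arbitrary $\GL$-domains is a filtered union of inclusions of $\GL$-domains that are finitely generated over $\bZ$. The coordinate ring of $\cM(-)_{\red}$ commutes with filtered colimits. A filtered colimit of inclusions of domains is an inclusion of domains, so the general case follows. \qed

\section{Proofs of the main theorems} \label{s:main}

\subsection{Strong unirationality}

\begin{proposition} \label{prop:points}
Let $X$ be a $\GL$-variety over $k$. For $m \gg 0$, the evaluation map $\cM_m(X) \times \bT_m \to X$ is surjective on $\Omega$-points for all perfect fields $\Omega$ over $k$.
\end{proposition}

\begin{proof}
Given $x \in X(\Omega)$, we need an equivariant map $(\bT_m)_{\Omega} \to X$ that sends some $\Omega$-point to $x$. Such a map agrees with $x$ in degree~0, so it is automatically a $k$-morphism.

Suppose first that $k=\bZ$. By Theorem~\ref{thm:noeth} and Lemma~\ref{lem:primes}, we may assume that $X$ is irreducible and that the result holds for its proper closed $\GL$-subvarieties. Let $\Sh_U(X)[1/h]$ be a twisted free chart. The points $x$ with $h \in \fp_x$ lie in one proper closed $\GL$-subvariety, so we may assume $h \notin \fp_x$. Fix $c \ge 1$ with $2^c>\deg(h)$, and put $W=U^{\oplus c}$. Regard $h$ as a function on $X\{W\}$ through the first summand. Then $X'=\Sh_W(X)[1/h]$ is twisted free, say with variables of supports $[r_j]$. We show that any $m \ge \sum r_j$ works.

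Let $\Omega'=\Omega$ if $\Omega$ is infinite, and otherwise let $\Omega'$ be its extension of degree $c$. Choose $\omega_1=1,\omega_2,\ldots,\omega_c$ spanning $\Omega'$ over $\Omega$. For some $n$, the polynomial $x(g_*h)$ in $g \in \Hom(U,\Omega^n)$ is non-zero, and its degree is less than $\#\Omega'$. So it is non-zero at some $g=\sum \omega_ig_i$ with the $g_i$ defined over $\Omega$. The point $x'=(g_1,\ldots,g_c,\id_{\bV})^*x$ is an $\Omega$-point of $\Sh_W(X)$ that maps to $x$. Let $Y$ be the fiber of $\Sh_W(X) \to X\{W\}$ through $x'$.

Take an automorphism of $\Omega' \otimes W$ that restricts to $u \mapsto (\omega_1u,\ldots,\omega_cu)$ on the first summand. It identifies $Y_{\Omega'}$ with a fiber of $X' \to X'_0$. So $Y_{\Omega'}$ is twisted free with variables of supports $[r_j]$. The same then holds for $Y$: lifts of a weight basis of its indecomposables generate its coordinate ring, and they are algebraically independent since there are $\dim Y\{V\}$ of them for each $V$. Now apply Proposition~\ref{prop:cover} to $Y$, and compose with $Y \to X$.

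For general $k$, embed $X$ in $\Spec(k \otimes \Sym(P))$ with $P$ defined over $\bZ$. By Lemma~\ref{lem:primes}, there are a finitely generated subring $k_1 \subset k$ and a $\GL$-variety $X_1$ over $k_1$ with $X=(X_1 \otimes_{k_1} k)_{\red}$. Apply the previous case to $X_1$ and the image of $x$. The resulting map $(\bT_m)_{\Omega} \to X_1 \otimes_{k_1} k$ factors through $X$, as its source is reduced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $B=\cM_m(X)_{\red}$ with $m \gg 0$. It is an irreducible variety by Theorem~\ref{thm:D}. By Proposition~\ref{prop:points}, the map $B \times \bT_m \to X$ is surjective on points over perfect fields, and in particular is surjective.

It remains to see that it factors through $B \times \bT_{m,d}$. Let $Y \to X$ be dominant, with $Y$ irreducible and generated in degrees $\le d$, and put $B'=\cM_m(Y)_{\red}$. By Theorem~\ref{thm:D}, we have $k[B] \subset k[B']$. The image of $k[X]$ in $k[B'] \otimes \cQ_m$ lies in $k[B] \otimes \cQ_m$. It also lies in the image of $k[Y]$, and hence in $k[B'] \otimes \cQ_{m,d}$. Since a $\bZ$-basis of $\cQ_{m,d}$ extends to one of $\cQ_m$, it lies in $k[B] \otimes \cQ_{m,d}$.
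\end{proof}

\begin{corollary} \label{cor:curves}
Let $X$ be an irreducible $\GL$-variety over an algebraically closed field $K$. Any two $K$-points of $X$ lie in the image of a map from an irreducible curve.
\end{corollary}

\begin{proof}
Lift the points to $(b_0,z_0)$ and $(b_1,z_1)$ in $B \times \bT_{m,d}$. Choose an irreducible curve in $B \times \bA^1$ through $(b_0,0)$ and $(b_1,1)$. Map $\bA^1$ to $\bT_{m,d}$ by interpolating linearly between $z_0$ and $z_1$ in each coordinate.
\end{proof}

\begin{remark} \label{rmk:perfect}
Let $X$ have coordinate ring $\bF_p[t,x_i,y_i]/(x_i^p-ty_i)$, where the $x_i$ span the standard representation and the $y_i$ span its Frobenius twist. This is a domain. Consider a dominant map $B \times \bT_{m,d} \to X$ with $B$ integral. It sends $x_i$ to $\sum_{j=1}^m b_jw_{i,j}$, where the $w_{i,j}$ are the coordinates of degree~1 and $b_j \in \bF_p[B]$. So it sends $y_i$ to $\sum_j c_jw_{i,j}^p$, where $c_j \in \bF_p[B]$ and $tc_j=b_j^p$. At the image of an $\Omega$-point, the values of the $y_i$ thus span a space of dimension $\le m$ over $\Omega^p$. But the $y_i$ are arbitrary on the locus $t=x_i=0$. Hence the map is not surjective on $\Omega$-points when $[\Omega:\Omega^p]>m$.
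\end{remark}

\subsection{The linear range}

Let $K$ be a field of characteristic $p>0$ with algebraic closure $\Omega$, and let $Y=(\bT_{1,2p})_K$. A point $y \in Y\{V\}(\Omega)$ defines a bilinear form $\beta_y(u,v)=y([u|v])$ on $\Omega \otimes V$. The identity $[u][v]=[uv]+[u|v]+[v|u]$ shows that the $[v_i|v_j]$ form a basis of the indecomposables of degree~2. So every bilinear form occurs. We show that the points of $Y$ coming from a linear space give forms of bounded rank.

\begin{lemma} \label{lem:sym}
Let $n \ge p$. If $y \in Y\{U^{\oplus n}\}(\Omega)$ is fixed by all permutations of the summands, then $\rank(\beta_y) \le \rank(U)$.
\end{lemma}

\begin{proof}
Consider a lattice with basis $a_i,b_i$ for $i \in \bZ/p$, and let $\tau$ increase the indices by one. The product $\prod_i [a_i|b_i]$ is a sum of terms $[w_1|\cdots|w_s]$. There is one term for each ordered partition of the basis in which every $a_i$ lies in an earlier block than $b_i$, with $w_j$ the product of the $j$th block. The product $\prod_i [a_i|b_{i+1}]$ has a similar expansion. In both sums $\tau$ permutes the terms, and the only fixed term is $[a_1 \cdots a_p|b_1 \cdots b_p]$. A $\tau$-fixed point of $Y$ kills the sum over each free orbit. It therefore takes the same value on the two products, and its form $\beta$ satisfies $\beta(a_1,b_1)^p=\beta(a_1,b_2)^p$.

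For $u \in U$, let $u^{(i)}$ be its copy in the $i$th summand. Pulling $y$ back along $a_i \mapsto u^{(i)}$, $b_i \mapsto v^{(i)}$ gives $\beta_y(u^{(1)},v^{(1)})=\beta_y(u^{(1)},v^{(2)})$. By symmetry, $\beta_y(u^{(i)},v^{(j)})$ is independent of $i$ and $j$. So $\beta_y$ factors through the sum map $U^{\oplus n} \to U$.
\end{proof}

\begin{proposition} \label{prop:nodom}
There is no dominant map $B \times \bA(P) \to Y$ with $B$ a variety and $\bA(P)$ a linear space over $K$.
\end{proposition}

\begin{proof}
Absorbing $\bA(P_0)$ into $B$, we assume that $P$ lives in degrees $1,\ldots,e$. Let $z_1,\ldots,z_s$ be a homogeneous basis of the dual of $P\{\bZ^e\}$. Put $U=(\bZ^e)^{\oplus s}$ and $z=\sum_j \pr_j^*z_j$, so that each $z_j$ is a pull-back of $z$. The pull-backs of the $z_j$ span the dual of $P\{V\}$, because weights have support of size $\le e$. Over $\Omega$, scalars can be absorbed into the linear maps, because each $z_j$ is homogeneous of positive degree. So every $\Omega$-point of $\bA(P)\{V\}$ has the form $\sum_{i=1}^n g_i^*z$, and we can take $n \ge p$. This is a pull-back of the point $\sum_i \pr_i^*z$ of $\bA(P)\{U^{\oplus n}\}$, which is fixed by all permutations. By Lemma~\ref{lem:sym}, the image of any map $B \times \bA(P) \to Y$ lies in the proper closed subset where $\rank(\beta_y) \le es$.
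\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Proposition~\ref{prop:linear} shows that (a) implies (b), and Theorem~\ref{thm:A} shows that (b) implies (c). If (a) fails, then $k$ has a quotient field $K=k/\mathfrak{m}$ of characteristic $p \le d/2$, and Proposition~\ref{prop:nodom} shows that (c) fails.

For the last statement, let $P$ be the part of $K[Y]$ in degrees $1,\ldots,2p$, and let $J$ be the kernel of $\Sym(P) \to K[Y]$. Since $K[Y]$ is a polynomial ring on part of a homogeneous basis of $P$, the ideal $J$ is generated in degrees $1,\ldots,2p$. So
\begin{displaymath}
X=\Spec \big( \Sym(P)[t,t^{-1}J] \big)
\end{displaymath}
is an irreducible $\GL$-variety generated in degrees $\le 2p$. The automorphism of $\Sym(P)[t,t^{-1}]$ that multiplies the degree $e$ part by $t^e$ carries $K[X]$ into $\Sym(P)[t]$. Hence the linear space $\bA^1 \times \bA(P)$ dominates $X$. The locus $t=0$ in $X$ is the normal cone of $Y$ in $\bA(P)$, and maps onto $Y$. Suppose $B \times \bA(P') \to X$ is surjective, where we may assume $P'_0=0$. Then $t$ pulls back to a function on $B$. If $B'$ is its reduced zero locus, then $B' \times \bA(P')$ maps onto $Y$. This contradicts Proposition~\ref{prop:nodom}.
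\end{proof}

\subsection{Removing the base}

We need an auxiliary fact about ordinary affine varieties. Statements of this kind for cones and for complete varieties in characteristic~0 appear in \cite{arzh,akz}. The device of adding a free term of high order to a Laurent polynomial is taken from \cite[\S 4]{unirat}.

\begin{lemma} \label{lem:image}
Let $B$ be an irreducible affine variety over a perfect field $k$. If $B$ receives a dominant morphism from an affine space, then it receives a surjective one.
\end{lemma}

\begin{proof}
Choose a dominant $\phi \colon \bA^n \to B$ for which the closure of $B \setminus \im(\phi)$ is minimal. Suppose this closure is non-empty, and let $z$ be one of its generic points. We construct a map $\psi$ from an affine space with $\im(\psi) \supset \im(\phi) \cup \{z\}$. As $B \setminus \im(\psi)$ is constructible, its closure then omits $z$, a contradiction.

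Embed $B$ in an affine space, and let $\delta \ge 1$ bound the degree of $\phi$. Let $\Omega$ be an algebraic closure of the residue field of $z$. Then $z=\lim_{t \to 0} \phi(y(t))$ for some $y(t) \in \Omega(\!(t)\!)^n$, with a pole of order at most $\nu$, say. Put $\ell=\nu\delta+1$. Adding a multiple of $t^{\ell}$ to such a series changes $\phi(y(t))$ only by a multiple of $t$. So we may take $y(t)=\sum_{i=-\nu}^{\ell-1} w_it^i$. Let $C$ be the closure over $k$ of the point $(w_i)$, and regard the $w_i$ as functions on $C$. Then $\phi(\sum w_it^i)$ has no negative powers of $t$, and its constant term sends the generic point of $C$ to $z$.

Some dense open subset $H \subset C$ is isomorphic to a smooth closed hypersurface in an affine space. Indeed, as $k$ is perfect, we can write $k(C)=k(x,a)$, where $x=(x_1,\ldots,x_{s-1})$ is a transcendence basis and $a \ne 0$ is integral over $k[x]$. Choose $0 \ne g \in k[x]$ such that $k[x,a,1/g]$ is the coordinate ring of a smooth open subset of $C$, and put $a'=1/(ga)$. Dividing a monic equation for $a$ by its leading term shows that $ga'$ is a unit in $k[x,a']$. So $k[x,a']=k[x,a,1/(ga)]$, and we take $H$ to be its spectrum.

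Write $k[H]=R/(f)$ with $R=k[\bA^s]$. Since $H$ is smooth, the map $R/(f^{\ell}) \to k[H]$ has a $k$-algebra section. Lift the images of the $w_i$ under this section to $\tilde{w}_i \in R^n$. With $u$ the coordinates on $\bA^n$, expand
\begin{displaymath}
\phi \Big( \sum_i \tilde{w}_it^i+t^{\ell}u \Big)=\sum_{j \ge -\nu\delta} c_jt^j.
\end{displaymath}
The $c_j$ with $j \le 0$ do not involve $u$, and those with $j<0$ are divisible by $f^{\ell}$. Substituting $t=f$ therefore gives a polynomial map $\psi=\sum_j c_jf^j$ on $\bA^s \times \bA^n$. The open set $f \ne 0$ has image exactly $\im(\phi)$; in particular, $\psi$ maps into $B$. On $H \times \bA^n$ we have $\psi=c_0$, so $z \in \im(\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
The condition is necessary, because $\bT_{m,d}\{V\}$ is an affine space. Suppose it holds. By the proof of Theorem~\ref{thm:A} and Lemma~\ref{lem:image}, it suffices to dominate $\cM_m(X)$ by an affine space. Put $Y=X^{\langle m \rangle}$, and let $\Sh_U(Y)[1/h]$ be a twisted free chart. The variety $M=\cM(\Sh_U(Y))_{\red}$ maps onto $\cM_m(X)$, and it is irreducible by Theorem~\ref{thm:D}. Its coordinate ring is graded, with degree~0 part $k[Y\{U\}]$. By hypothesis, this part embeds in a polynomial ring $R$. By \eqref{eq:fixed}, we get a graded embedding
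\begin{displaymath}
k[M] \subset R[1/h][y_1,\ldots,y_N].
\end{displaymath}
Apply the automorphism of the right side that multiplies the degree $e$ part by $h^{ce}$. For $c \gg 0$, it carries the finitely many generators of $k[M]$ into $R[y_1,\ldots,y_N]$. So an affine space dominates $M$.
\end{proof}

\subsection{Uniformity in the characteristic}

Finally, we use Theorem~\ref{thm:A} over $\bZ$ to treat all fields at once.

\begin{theorem} \label{thm:uniform}
Let $\phi \colon \bA(Q) \to \bA(P)$ be a map of linear spaces over $\bZ$, with $Q$ of degree $\le d$. There are integers $n$, $m$ and $D$ with the following property. For every algebraically closed field $K$, there is an equivariant map $\psi \colon \bA^n_K \times \bT_{m,d} \to \bA(P)_K$ such that, for all $V$, the map $\psi\{V\}$ has degree $\le D$ and its image is the closure of $\im(\phi_K\{V\})$.
\end{theorem}

\begin{proof}
The coordinates of a single equivariant map $\psi$ are translates of finitely many polynomials, so their degrees are bounded. We are free to increase $n$ and $m$. For any one characteristic, the result thus follows from Theorem~\ref{thm:C}, applied to the image closure of $\phi$ over the prime field. It remains to find one map over some $\bZ[1/N]$ that works in all characteristics not dividing $N$.

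Let $X$ be the image closure of $\phi$ over $\bZ$, and take the surjection $B \times \bT_{m,d} \to X$ with $B=\cM_m(X)_{\red}$. The scheme $\cM_m(\bA(Q))$ is an affine space over $\bZ$. By Theorem~\ref{thm:D}, its image contains a dense open subset $B^{\circ}$ of $B$. Lemma~\ref{lem:image} gives a surjection $\bA^n_{\bQ} \to B_{\bQ}$. By Chevalley's theorem, there is an $N$ such that this map extends to a surjection over $\bZ[1/N]$, and such that $B^{\circ}$ meets every fiber over $\bZ[1/N]$. Let $\psi$ be the composite with $B \times \bT_{m,d} \to X$.

Suppose $N$ is invertible in $K$. The image of $\psi_K\{V\}$ is $X_K\{V\}$, which is closed and contains $\im(\phi_K\{V\})$. On the other hand, $B_K$ is irreducible, being an image of $\bA^n_K$, and so $B^{\circ}_K$ is dense in it. The maps parametrized by $B^{\circ}(K)$ factor through $\phi_K$. Hence $\im(\phi_K\{V\})$ is dense in $X_K\{V\}$.
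\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strength}]
Forms of degree $e$ on $K^n$ are the $K$-points of $\bA(\Gamma^e)\{\bZ^n\}$. The map $(g_i,h_i)_i \mapsto \sum g_ih_i$ is thus a map of linear spaces over $\bZ$, with source of degree $\le d-1$. Apply Theorem~\ref{thm:uniform}. By Proposition~\ref{prop:linear}, the space $\bT_{m,d-1}$ is linear over $K$ when the characteristic is~0 or at least $d/2$.
\end{proof}

\end{document}
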